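\documentclass[12pt]{amsart}
\usepackage[top=4cm, bottom=4cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\width}{{\rm width}}
\newcommand{\SR}{{\rm SR}}
\newcommand{\Sep}{{\rm SS}_{\rm top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Poincar\'e inequality and separating sets: a short proof]{Poincar\'e inequality, width and Minkowski content of separating sets: a short proof}
\author{Claude}
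\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives one short proof of the two main theorems of Caputo and Cavallucci in \cite{CC2}. The first characterizes the pointwise $1$-Poincar\'e inequality through the width of sets and through the Minkowski content of separating sets. The second compares the infimum of the separating ratio with that of the Minkowski content. Our argument uses outer regularity, Tonelli's theorem, Fatou's lemma and a diagonal subsequence. It needs no connectivity assumption and loses no constant. In particular the two infima coincide, whether or not the space is locally geodesic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of first order analysis on metric spaces takes place in doubling spaces that support a Poincar\'e inequality (\cite{HK98}, \cite{Che99}). The inequality has geometric descriptions of two kinds. Some ask that any two points be joined by many curves (\cite{Kei03}, \cite{FO19}; see also \cite{EBG21}). Others ask that every set separating two points have a large boundary (\cite{CC1}). For the exponent $p=1$, Caputo and Cavallucci \cite{CC2} linked the two descriptions at a single pair of points. Our aim is to simplify their proof, and we begin with the objects involved.

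\begin{definition}
Let $(\X,\sfd)$ be a metric space, $\mu$ a finite Borel measure on $\X$, and $x\neq y$ two points. We write $\Sep(x,y)$ for the family of \emph{separating sets}, that is, of closed sets $\Omega$ with $x\in{\rm int}(\Omega)$ and $y\notin\Omega$. The \emph{Minkowski content} of $\Omega$ is
\[
\mu^+(\Omega):=\liminf_{r\to0}\frac{\mu(\overline B_r(\Omega)\setminus\Omega)}{r},
\qquad\text{where }\overline B_r(\Omega):=\{\sfd(\cdot,\Omega)\le r\}.
\]
\end{definition}

\begin{definition}
Let $\Gamma_{x,y}$ be the family of rectifiable curves from $x$ to $y$. The \emph{width} and the \emph{separating ratio} of a Borel set $A$ are
\[
\width_{x,y}(A):=\inf_{\gamma\in\Gamma_{x,y}}\int_\gamma\chi_A\,\d s,
\qquad
\SR_{x,y}(A):=\frac{\mu(A)}{\width_{x,y}(A)}.
\]
Here $\inf\emptyset=+\infty$. The ratio is $+\infty$ if the width vanishes, and $0$ if the width is infinite.
\end{definition}

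We prove the following statement. Recall that a metric space is proper if its closed balls are compact.

\begin{theorem}\label{thm:main}
Let $(\X,\sfd)$ be a proper metric space, $\mu$ a finite Borel measure on $\X$, $x\ne y$ two points and $c>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $c\,|u(x)-u(y)|\le\int\lip u\,\d\mu$ for every Lipschitz $u\colon\X\to\R$;
\item[(ii)] $c\,|u(x)-u(y)|\le\int g\,\d\mu$ for every Borel $u\colon\X\to\R$ and every upper gradient $g$ of $u$;
\item[(iii)] $c\,\width_{x,y}(A)\le\mu(A)$ for every Borel set $A\subseteq\X$;
\item[(iv)] $c\,\width_{x,y}(A)\le\mu(A)$ for every closed set $A\subseteq\X$;
\item[(v)] $\mu^+(\Omega)\ge c$ for every $\Omega\in\Sep(x,y)$.
\end{itemize}
Consequently
\begin{equation}\label{eq:equality}
\inf_{A\subseteq\X\ \textup{closed}}\SR_{x,y}(A)=\inf_{\Omega\in\Sep(x,y)}\mu^+(\Omega).
\end{equation}
\end{theorem}

The setting of \cite{CC2} is a complete metric space with a doubling measure $\mm$. There $\mu$ is the \emph{Riesz measure} $\mm^L_{x,y}$, with $L\ge1$. Its density with respect to $\mm$ equals
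\begin{equation}\label{eq:riesz}
\frac{\sfd(x,z)}{\mm(B_{\sfd(x,z)}(x))}+\frac{\sfd(y,z)}{\mm(B_{\sfd(y,z)}(y))}
\end{equation}
at the points $z\neq x,y$ of $B_{2L\sfd(x,y)}(x)\cup B_{2L\sfd(x,y)}(y)$, and vanishes elsewhere. For this measure, (i) and (ii) are the pointwise forms of the $1$-Poincar\'e inequality (\cite[Theorem 9.5]{Hei01}). Conditions (iii) and (v) are called $(1/c,L)$ $1$-set-connectedness and ${\rm (BMC)}_{x,y}$ in \cite{CC2}.

\begin{corollary}\label{cor:riesz}
Let $(\X,\sfd)$ be a complete metric space with a doubling measure $\mm$, and let $x\ne y$, $L\ge1$ and $c>0$. For $\mu=\mm^L_{x,y}$, conditions \textup{(i)--(v)} are equivalent and \eqref{eq:equality} holds.
\end{corollary}

This contains both main theorems of \cite{CC2}, which are trivial for $x=y$. They assume in addition that $\X$ is path connected and \emph{locally $\Lambda$-quasiconvex}: each point has a neighbourhood in which any two points $z,w$ are joined by a curve of $\X$ of length at most $\Lambda\sfd(z,w)$. Under these assumptions, \cite[Theorem 1.4]{CC2} says that (i)--(v) are equivalent up to a controlled change of $c$ and $L$, and \cite[Theorem 1.6]{CC2} says that
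\begin{equation}\label{eq:lambda}
\Lambda^{-1}\inf_{\Omega\in\Sep(x,y)}\mu^+(\Omega)\le\inf_{A\subseteq\X\ \textup{closed}}\SR_{x,y}(A)\le\inf_{\Omega\in\Sep(x,y)}\mu^+(\Omega),
\end{equation}
whence \eqref{eq:equality} when $\Lambda=1$.

In \cite{CC2}, the passage from (i) to (ii) and (iii) goes through Theorem A.3 of that paper. Its proof builds a pencil of curves from a min-max theorem and two weak limits of measures on curves, and then uses the equality of modulus and capacity. (It also covers $p>1$, which we do not treat.) The passage from (v) to (i) relies on the coarea inequality of \cite{ADMG17}. The estimate \eqref{eq:lambda} has a separate proof, based on the regularity of the so-called position function and again on the coarea inequality. See \cite{Cap25} for a survey. In the later work \cite{CC3}, the same authors develop a theory of upper gradients along chains. With it they remove quasiconvexity from the equivalence of (i) and (ii). Combining it with the coarea inequality, they also obtain a version of \cite[Theorem 1.4]{CC2} in which the width is measured along chains. We are not aware of an earlier statement of \eqref{eq:equality} beyond the locally geodesic case.

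\subsection{Chains and the proof of Theorem \ref{thm:main}}

We arrange the proof so that only one step requires work. Condition (v) follows from each of the others by testing with the distance from $\Omega$. In turn, (i)--(iv) all follow at once from the inequality
\begin{equation}\label{eq:key}
c\inf_{\gamma\in\Gamma_{x,y}}\int_\gamma g\,\d s\le\int g\,\d\mu
\qquad\text{for every Borel }g\colon\X\to[0,\infty].
\end{equation}
So it suffices to go from (v) to \eqref{eq:key}, and we do this directly.

Take $g$ bounded, and travel from $x$ by small jumps, paying $g(z)\sfd(w,z)$ for a jump from $w$ to $z$. The points that can be reached at cost at most $t$ form a separating set $\Omega_t$. Because the price is read at the point of \emph{arrival}, a given point $z$ lies in $\overline B_r(\Omega_t)\setminus\Omega_t$ only for $t$ in an interval of length $r\,g(z)$, however irregular $g$ is. Integrating in $t$ proves \eqref{eq:key} with chains in place of curves. We then let the size of the jumps tend to zero.

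The ingredients have a history. Distance functions defined by chains appear in Semmes' proof of quasiconvexity (\cite[Theorem 17.1]{Che99}). Their weighted version, and the passage from chains to a curve that we follow in Proposition \ref{prop:curve}, come from Eriksson-Bique \cite{EB23}, who builds on \cite[Proposition 2.17]{HK98} and \cite[Lemma 5.18]{Che99}. These tools are applied to modulus and capacity in \cite{EBPC22, EBPC23}, and we parametrize chains by step functions as in \cite{CC3}. Cutting along the level sets of a weighted distance is a standard way to prove the max-flow min-cut theorem, and it is also the role of the position function in \cite{CC2}. Our use of Tonelli's theorem and Fatou's lemma is modelled on the proof of the coarea inequality in \cite{BH97} and \cite{ADMG17}.

Our contribution is the direct route from (v) to \eqref{eq:key}. It rests on the observation that the one-sided inequality \eqref{eq:step} below, which is immediate for Borel weights, already controls the Minkowski content. Thus we need no approximation by continuous weights, no estimate of the local Lipschitz constant of the weighted distance and no separate coarea inequality. Pencils, modulus and chain upper gradients do not appear.

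\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and lists the standard facts we use. Section \ref{sec:key} derives \eqref{eq:key} from (v). Section \ref{sec:proof} deduces Theorem \ref{thm:main} and Corollary \ref{cor:riesz}, and ends with two remarks that are not needed for the proofs.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(A):=\{\sfd(\cdot,A)<r\}$, and $B_r(z)$ for open balls. For $u\colon\X\to\R$ we set
\[
\lip u(z):=\limsup_{w\to z}\frac{|u(w)-u(z)|}{\sfd(w,z)},
\]
with value $0$ at isolated points.

\subsection{Curves and chains}
Rectifiable curves are parametrized as Lipschitz maps $\gamma\colon[0,T]\to\X$, with metric speed $|\dot\gamma|$. For a Borel function $g\colon\X\to[0,\infty]$, the integral $\int_\gamma g\,\d s:=\int_0^Tg(\gamma(t))|\dot\gamma(t)|\,\d t$ is independent of the parametrization. We call $g$ an \emph{upper gradient} of $u$ if $|u(\gamma(T))-u(\gamma(0))|\le\int_\gamma g\,\d s$ for all such curves. If $u$ is Lipschitz, then $\lip u$ is Borel, and it is an upper gradient of $u$ because $|(u\circ\gamma)'|\le(\lip u\circ\gamma)\,|\dot\gamma|$ almost everywhere (see \cite[Section 6.2]{HKST15}).

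A \emph{$\delta$-chain} from $x$ to $z$ is a finite sequence $x=z_0,z_1,\dots,z_N=z$ with $\sfd(z_{i-1},z_i)<\delta$ for all $i$. Its \emph{$g$-cost} is
\[
\sum_{i=1}^N g(z_i)\,\sfd(z_{i-1},z_i).
\]

\subsection{Lower semicontinuous majorants}\label{subsec:VC}
We use the Vitali--Carath\'eodory theorem in the following form. Let $\mu$ be a finite Borel measure on a metric space, $g\colon\X\to[0,\infty]$ a Borel function and $\varepsilon>0$. Then there is a lower semicontinuous $\tilde g\ge g+\varepsilon$ with
\[
\int\tilde g\,\d\mu\le\int g\,\d\mu+\varepsilon(1+\mu(\X)).
\]
Indeed, write $g=\sum_{j\ge1}a_j\chi_{E_j}$ with $a_j>0$ and $E_j$ Borel. Outer regularity gives open sets $U_j\supseteq E_j$ with $a_j\mu(U_j\setminus E_j)\le2^{-j}\varepsilon$, and we take $\tilde g:=\varepsilon+\sum_ja_j\chi_{U_j}$.

\subsection{Doubling measures}\label{subsec:doubling}
A Borel measure $\mm$ is \emph{doubling} if, for some constant $C_D$, we have $0<\mm(B_{2r}(z))\le C_D\,\mm(B_r(z))<\infty$ for all $z$ and $r>0$. Balls are then totally bounded, so a complete space with a doubling measure is proper (see \cite[Section 4.1]{HKST15}).

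The measure $\mm_{x,y}^L$ is finite. Indeed, the first term of \eqref{eq:riesz} is at most $2r/\mm(B_r(x))$ on $B_{2r}(x)\setminus B_r(x)$, so its integral there is at most $2C_Dr$. Put $\rho:=(2L+1)\sfd(x,y)$. Summing over $r=2^{-k}\rho$, $k\ge1$, and doing the same at $y$, we get $\mm^L_{x,y}(\X)\le4C_D\rho$.

\section{From separating sets to curves}\label{sec:key}

In this section $\X,\mu,x,y,c$ are as in Theorem \ref{thm:main}, and we assume condition (v).

\begin{lemma}\label{lem:chain}
Let $g\colon\X\to[0,\infty)$ be bounded and Borel, with $\int g\,\d\mu<cM$. Then for every $\delta>0$ there is a $\delta$-chain from $x$ to $y$ of $g$-cost less than $M$.
\end{lemma}

\begin{proof}
Let $u(z)\in[0,\infty]$ be the infimum of the $g$-costs of the $\delta$-chains from $x$ to $z$. Then $u(x)=0$, and appending $z$ to a chain that ends at $w$ gives
\begin{equation}\label{eq:step}
u(z)\le u(w)+g(z)\,\sfd(w,z)\qquad\text{whenever }\sfd(w,z)<\delta.
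\end{equation}
Since $g$ is bounded and $z,w$ can be exchanged, $u\colon\X\to[0,\infty]$ is continuous. Hence $\Omega_t:=\{u\le t\}$ belongs to $\Sep(x,y)$ for $0<t<u(y)$. For $r<\delta$, applying \eqref{eq:step} with $w\in\Omega_t$ shows that
\[
\overline B_r(\Omega_t)\setminus\Omega_t\subseteq E_{t,r}:=\{z\,:\,t<u(z)\le t+r\,g(z)\}.
\]
For fixed $z$, the set of $t$ with $z\in E_{t,r}$ has length at most $r\,g(z)$; it is empty if $u(z)=\infty$. Let $r\to0$ along a sequence. By (v), Fatou's lemma and Tonelli's theorem,
\[
c\,u(y)\le\int_0^{u(y)}\liminf_{r\to0}\frac{\mu(E_{t,r})}{r}\,\d t
\le\liminf_{r\to0}\frac1r\int_0^\infty\mu(E_{t,r})\,\d t\le\int g\,\d\mu<cM.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:curve}
Inequality \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Let $\int g\,\d\mu<cM<\infty$. We must find $\gamma\in\Gamma_{x,y}$ with $\int_\gamma g\,\d s\le M$. After enlarging $g$ as in Section \ref{subsec:VC}, we may assume that $g$ is lower semicontinuous and that $g\ge\varepsilon$ for some $\varepsilon\in(0,1)$.

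For $n\ge1$ put $g_n:=\min\{g,n\}$. Lemma \ref{lem:chain} gives a $\frac1n$-chain $z_0,\dots,z_N$ from $x$ to $y$ of $g_n$-cost less than $M$. Set $t_i:=\sum_{j=1}^i\sfd(z_{j-1},z_j)$ and $T_n:=t_N$. Let $\sigma_n\colon[0,\infty)\to\X$ be the step function equal to $x$ at $0$, to $z_i$ on $(t_{i-1},t_i]$, and to $y$ on $(T_n,\infty)$. Then
\begin{equation}\label{eq:sigma}
\int_0^{T_n}g_n(\sigma_n(t))\,\d t<M
\qquad\text{and}\qquad
\sfd(\sigma_n(s),\sigma_n(t))\le|s-t|+\frac1n\quad\text{for all }s,t\ge0.
\end{equation}
The first inequality gives $T_n\le M/\varepsilon$, so all the $\sigma_n$ take values in the compact ball $\overline B_{M/\varepsilon}(x)$. Pass to a diagonal subsequence along which $T_n\to T$ and $\sigma_n(t)$ converges for every rational $t\ge0$. By the second inequality, $\sigma_n(t)$ then converges for every $t$, and the limit is $1$-Lipschitz in $t$. The limit equals $x$ at $0$ and $y$ on $(T,\infty)$, so its restriction $\gamma$ to $[0,T]$ belongs to $\Gamma_{x,y}$.

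Lower semicontinuity gives $g(\gamma(t))\le\liminf_ng_n(\sigma_n(t))$. Since $|\dot\gamma|\le1$, Fatou's lemma yields
\[
\int_\gamma g\,\d s\le\int_0^Tg(\gamma(t))\,\d t\le\liminf_{n\to\infty}\int_0^{T_n}g_n(\sigma_n(t))\,\d t\le M.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (v), so that \eqref{eq:key} holds by Proposition \ref{prop:curve}. Applying it to an upper gradient of $u$ gives (ii), and applying it to $\chi_A$ gives (iii). Conditions (i) and (iv) are special cases of (ii) and (iii) respectively.

It remains to show that each of (i) and (iv) implies (v). Given $\Omega\in\Sep(x,y)$ and $0<a<r<\sfd(y,\Omega)$, put
\[
A:=\{a\le\sfd(\cdot,\Omega)\le r\},\qquad f:=\min\{\max\{\sfd(\cdot,\Omega),a\},r\}.
\]
The set $A$ is closed, and $f$ is $1$-Lipschitz and locally constant outside $A$. Thus $\lip f\le\chi_A$. Moreover $f(y)-f(x)=r-a$, and so $\width_{x,y}(A)\ge r-a$, because $\lip f$ is an upper gradient of $f$. Either (i) applied to $f$, or (iv) applied to $A$, now gives
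\[
c\,(r-a)\le\mu(A)\le\mu(\overline B_r(\Omega)\setminus\Omega).
\]
Let $a\to0$, divide by $r$, and let $r\to0$. This is (v).

Finally, (iv) says that the left side of \eqref{eq:equality} is at least $c$, and (v) says the same of the right side. As they are equivalent for every $c>0$, the two sides agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:riesz}]
By Section \ref{subsec:doubling}, the space is proper and $\mm^L_{x,y}$ is finite. Hence Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
For the first inequality of \eqref{eq:lambda} in a locally $\Lambda$-quasiconvex space, Lemma \ref{lem:chain} alone is enough. Assume (v), and let $A$ be closed with $\mu(A)<cM$. For small $\eta>0$ the lemma applies to $g=\eta+\chi_{B_\eta(A)}$, and the resulting $\delta$-chains lie in the compact ball $\overline B_{M/\eta}(x)$. For small $\delta$ we can therefore join each $z_{i-1}$ to $z_i$ by a curve of length at most $\Lambda\sfd(z_{i-1},z_i)<\eta$. This curve meets $A$ only if $z_i\in B_\eta(A)$, so $\width_{x,y}(A)\le\Lambda M$. The factor $\Lambda$ thus comes from filling in one chain instead of taking a limit of chains.
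\end{remark}

\begin{remark}
A device from \cite{EB23} extends Theorem \ref{thm:main} to all complete separable spaces, which covers \cite[Theorem 5.5]{CC2} as well. Properness served only to make $\{\sigma_n(t)\}_n$ relatively compact for each $t$. In a complete separable space $\mu$ is tight, so there are compact sets $\{x,y\}\subseteq K_1\subseteq K_2\subseteq\cdots$ with $\mu(\X\setminus K_j)\le2^{-j}$. When enlarging $g$, add also the lower semicontinuous function $\varepsilon\sum_j\chi_{\X\setminus K_j}$, whose integral is at most $\varepsilon$. For $n\ge j$ we then have $g_n\ge\varepsilon j$ outside $K_j$. By \eqref{eq:sigma}, the map $\sigma_n$ spends time at most $M/(\varepsilon j)$ outside $K_j$, and hence stays within distance $M/(\varepsilon j)+1/j$ of $K_j$. So $\{\sigma_n(t)\}_n$ is totally bounded, and relatively compact by completeness.
\end{remark}

\end{document}
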